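\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{The supercritical phase of percolation with columnar disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bond percolation on $\Z^d\times\Z$, $d\ge2$, in a uniformly elliptic random environment that is constant along the last coordinate. For i.i.d.\ columns, we prove that the critical point is the limit of the critical points of slabs, and that the horizontal radius of a finite cluster has an exponential tail in the whole supercritical phase. This extends the Grimmett--Marstrand theorem to columnar disorder. The main step holds in every stationary ergodic environment: above the critical point, a cylinder of width $n$ is crossed up to height $\exp(cn^d)$.
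\end{abstract}

\maketitle

\section{Introduction}

Disorder that is constant along one lattice direction was introduced by McCoy and Wu \cite{MW} for the planar Ising model. Percolation on $\Z^d\times\Z$ with such disorder was studied by Campanino and Klein \cite{CK}. Its continuous-time version was used by Aizenman, Klein and Newman \cite{AKlN} to analyze disordered quantum Ising models, where the last coordinate is imaginary time. Roughly speaking, every vertical column receives a random strength, and edges are then opened independently according to these strengths. The resulting correlations do not decay at all in the vertical direction.

We work on the lattice $\BL=\Z^d\times\Z$ with $d\ge2$. The set $\{x\}\times\Z$ is called the column $x$. Fix $\kappa\in(0,1]$. An environment is a family $J=(J_x)_{x\in\Z^d}$ with $J_x=(J_x^0,\dots,J_x^d)\in[\kappa,1]^{d+1}$. The vertical edges of column $x$ have weight $J_e=J_x^0$, and for every $z$ the edge from $(x,z)$ to $(x+\mathrm e_i,z)$ has weight $J_e=J^i_x$. Under the quenched law $P^J$, the configuration $\omega_\beta$ contains each edge $e$ independently with probability $1-e^{-\beta J_e}$. The law $Q$ of $J$ is always stationary and ergodic under the shifts of $\Z^d$, and $\BP=\int P^J\,dQ$ is the annealed law. We call the environment i.i.d.\ if the vectors $J_x$ are i.i.d. For $W\subset\BL$, let $\beta_c(W)$ be the infimum of those $\beta$ for which $\omega_\beta$ has an infinite cluster in $W$ with positive $\BP$-probability. Comparison with homogeneous percolation shows that $\beta_c:=\beta_c(\BL)\in(0,\infty)$.

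For homogeneous percolation, the supercritical phase is understood through the theorem of Grimmett and Marstrand \cite{GM}: above the critical point, some slab already percolates. Exponential decay for the radius of finite clusters then follows from \cite{CCN}. Supercritical sharpness was extended to transitive graphs of polynomial growth in \cite{CMT}, and recently to all transitive graphs by Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST}.

These results do not cover columnar disorder. Under $\BP$, an exploration reveals information about entire columns, so the unexplored edges are not fresh. Under $P^J$ the edges are independent, but there is no horizontal homogeneity, and a priori the favorable columns could be cut into finite pieces by walls of unfavorable ones. Rigorous work on these models has mostly concerned the existence of the two phases and decay at small parameters \cite{CK,AKlN,Klein}, or strict inequalities between critical points \cite{DHKS,HSS}. To our knowledge, it has remained open whether the slab theorem survives columnar disorder. We show that it does.

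Write $\Lambda_n=[-n,n]^d\cap\Z^d$. For a box $\Lambda$ and an interval of heights $I$, we say that $\Lambda\times I$ is \emph{crossed} if it contains an open path from its bottom to its top.

\begin{theorem}[Slab Percolation]\label{slab}
If the environment is i.i.d., then
$$\lim_{L\to\infty}\beta_c\big(\Z^2\times[0,L]^{d-1}\big)=\beta_c.$$
\end{theorem}

\begin{theorem}[Crossing of Cylinders]\label{cyl}
\leavevmode
\begin{enumerate}
\item Let the environment be stationary and ergodic. For every $\beta>\beta_c$ there is $c>0$ such that for $Q$-almost every $J$,
$$\lim_{n\to\infty}P^J\big(\Lambda_n\times[0,e^{cn^d}]\text{ is crossed in }\omega_\beta\big)=1.$$
\item Let the environment be i.i.d. There are $A,c>0$ such that for all $\beta\le\beta_c$ and all large $n$,
$$\BP\big(\Lambda_n\times[0,e^{An}]\text{ is crossed in }\omega_\beta\big)\le1-c.$$
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite Clusters]\label{rad}
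If the environment is i.i.d.\ and $\beta>\beta_c$, there are $C,c>0$ such that for all $n$,
$$\BP\big(\text{the $\omega_\beta$-cluster of the origin is finite and leaves }\Lambda_n\times\Z\big)\le Ce^{-cn}.$$
\end{theorem}

\begin{remark}
The constant $\kappa$ is arbitrary, so the disorder need not be weak. Theorem \ref{cyl}(1) uses neither mixing nor lattice symmetries, and so it applies to layered and quasi-periodic media. Its exponent is optimal, since all vertical edges between two consecutive heights are closed with probability at least $e^{-\beta|\Lambda_n|}$. The physics literature predicts that the crossing height at $\beta_c$ grows like $\exp(n^\psi)$ for some exponent $\psi$; see \cite{MMHF} for the quantum Ising case. Theorem \ref{cyl}(2) is a weak form of the bound $\psi\le1$.
\end{remark}

The proof alternates two estimates. First, a cluster that meets $t$ favorable columns has an upper end in each of them, and we show that it then has order $t$ contacts with other such clusters. The density of these clusters therefore decays at rate $t$ as $\beta$ increases, so their volume becomes $e^{ct}$. Second, clusters of volume $e^L$ merge across any gap of width $cL$, however unfavorable the gap is, and so they meet order $L^d$ favorable columns. Since $d\ge2$, the map $L\mapsto cL^d$ quickly reaches the size of the system. The second estimate is proved in Section \ref{sec prelim}. Section \ref{sec good} defines the favorable columns and finds the contacts. The iteration is carried out in Section \ref{sec cross}. Theorems \ref{slab} and \ref{cyl}(2) are deduced by a block construction in Section \ref{sec renorm}, and Theorem \ref{rad} is proved in Section \ref{sec finite}.

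The exploration in Section \ref{sec good} is an adaptation of the one in \cite{DERST}. So is its conversion into a disconnection bound, which goes back to Hutchcroft \cite{Hut}. We make two changes. We look for the intermediate seeds only along vertical lines, where the environment is homogeneous, and we replace infinity by an arbitrary increasing family of clusters. Bounding contacts by the variation of a cluster count is an idea of Aizenman, Kesten and Newman \cite{AKN}; the truncated count in Lemma \ref{merge} also appears in \cite{WY}. The picture in which a long-lived cluster reaches a distance governed by its size is that of cumulative merging \cite{MS}.

\subsection{Open problems}
We do not treat the subcritical phase. One expects quenched connection probabilities to decay exponentially in the horizontal directions for every $\beta<\beta_c$, but we do not know how to prove this.

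Our argument increases $\beta$ by a fixed amount, so it does not decide whether there is an infinite cluster at $\beta_c$. For the homogeneous lattice this was settled recently; see \cite{KN,WY} and the references in \cite{WY}. It would also be interesting to allow weights close to $0$, and to treat the random-cluster model.

\section{Preliminaries on Percolation in Cylinders}\label{sec prelim}

We couple all parameters by taking independent exponential variables $\tau_e$ of rate $J_e$ and setting $\omega_\beta=\{e:\tau_e\le\beta\}$. When $J$ is fixed we write $P=P^J$, with expectation $E$. This law is invariant under vertical shifts and under $z\mapsto-z$, and it satisfies Harris' inequality.

Fix $b>\beta_c$. All parameters below lie in $[\beta_c/2,b]$, so every edge is open with probability at least $p:=1-e^{-\kappa\beta_c/2}$. Increments $\ep$ of the parameter lie in $(0,\ep_*]$, where $\ep_*=\min\{1/2,\beta_c/2\}$. The constants $C_0$ and $C_1$ depend only on $d,\kappa,\beta_c$ and $b$.

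Let $\pi:\BL\to\Z^d$ be the projection and $\Lambda_K(x)=x+\Lambda_K$. A \emph{plate} is a set $D_K(x,z)=\Lambda_K(x)\times\{z\}$, and $D_K(x)=D_K(x,0)$. A \emph{cylinder} is a graph $G=\Lambda\times\Z$, where $\Lambda\subset\Z^d$ is a finite box. For $S\subset G$, let $\CC_s(S)$ be the union of the $\omega_s$-clusters in $G$ that meet $S$, and let $\partial S$ be the set of vertices of $G\setminus S$ adjacent to $S$. We write $\CC^\BL_s(S)$ for the corresponding union of clusters in $\BL$.

The vertical edges of $G$ between two consecutive heights are all closed with probability at least $e^{-b|\Lambda|}$. Hence all clusters in $G$ are finite, and their sizes have exponential tails. Let $\mathcal E$ be the set of edges of $G$ whose lowest endpoint has height $0$. Every edge of $G$ is a vertical shift of exactly one edge of $\mathcal E$.

\begin{lemma}\label{russo}
Let $f(X)\in[0,1]$ be a function of a finite set $X\subset G$ and of the restriction of $\omega_s$ to $X$, invariant under vertical shifts. For $r\in[s,b]$ put
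$$N_f(r)=\sum_{x\in\Lambda}E\bigg[\frac{f(\CC_r(x,0))}{|\CC_r(x,0)|}\bigg].$$
If $e$ joins two different $\omega_r$-clusters $X$ and $Y$, let $\Delta_e(r)=f(X\cup Y)-f(X)-f(Y)$. Otherwise let $\Delta_e(r)=0$. Then $N_f$ is absolutely continuous, and almost everywhere
$$N_f'(r)=\sum_{e\in\mathcal E}J_e\,E[\Delta_e(r)].$$
\end{lemma}

\begin{proof}
Let $g_v=f(\CC_r(v))/|\CC_r(v)|$, and let $\nabla_eg_v$ be the change in $g_v$ when $e$ is added to $\omega_r$. A closed edge $e$ opens at rate $J_e$. Only edges touching $\CC_b(v)$ can change $g_v$, and $E|\CC_b(v)|<\infty$. So $E[g_v]$ is absolutely continuous in $r$, with derivative $\sum_eJ_eE[\nabla_eg_v]$. Sum over $v\in\Lambda\times\{0\}$, and shift each pair $(v,e)$ vertically so that $e\in\mathcal E$. It remains to note that $\sum_{v\in G}\nabla_eg_v=\Delta_e(r)$.
\end{proof}

\begin{lemma}\label{merge}
There is $C_1\ge1$ such that the following holds. Let $M,R\ge1$ and $s+\ep\le b$. Then there is $s'\in[s,s+\ep]$ with
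$$\sum_{x:\,\Lambda_R(x)\subset\Lambda}P\big(D_R(x)\text{ meets two different $\omega_{s'}$-clusters in $G$ of size}\ge M\big)\le\frac{e^{C_1R}|\Lambda|}{\ep M}.$$
\end{lemma}

\begin{proof}
Let $T_e$ be the event that $e$ joins two different clusters of size at least $M$. Take $f(X)=\min\{|X|/M,1\}$ in Lemma \ref{russo}. Then $0\le N_f\le|\Lambda|/M$. Also $\Delta_e\le0$, and $\Delta_e=-1$ on $T_e$. So at some $s'\in[s,s+\ep]$,
\begin{equation}\label{twoarm}
\sum_{e\in\mathcal E}P(T_e)\le\frac{|\Lambda|}{\kappa\ep M}.
\end{equation}

For $u,v\in D_R(x)$, fix a path $e_1,\dots,e_k$ from $u$ to $v$ in this plate, with $k\le2dR$. Suppose that $u$ and $v$ lie in different clusters of size at least $M$. Open the edges of the path in order, and let $e_i$ be the edge whose opening connects $u$ to $v$. Then $\omega_{s'}\cup\{e_1,\dots,e_{i-1}\}\in T_{e_i}$. For a given $i$, this has probability
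$$P(T_{e_i}\mid e_1,\dots,e_{i-1}\text{ are open})\le p^{-2dR}P(T_{e_i}).$$
When we sum over $x,u,v$ and $i$, the number of times each edge of $\mathcal E$ is counted is at most polynomial in $R$. The lemma follows from \eqref{twoarm}.
\end{proof}

\section{Good Columns}\label{sec good}

In this section $J$ and the cylinder $G=\Lambda\times\Z$ are fixed. A \emph{target} is a family $\CT$ of finite subsets of $G$ that is closed under vertical shifts and under passing to finite supersets. A \emph{$\CT$-cluster} is a cluster whose vertex set belongs to $\CT$.

\begin{definition}
A column $x$ is \emph{$(s,K,\delta,\CT)$-good} if $\Lambda_K(x)\subset\Lambda$ and
$$P\big(D_K(x)\text{ meets a $\CT$-cluster of $\omega_s$ in }G\big)\ge1-\delta.$$
\end{definition}

By vertical invariance, the same bound then holds for $D_K(x,z)$ at every height $z$.

For $\ep\in(0,\ep_*]$ and an integer $K\ge1$, put
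$$\gamma=\kappa\ep/4,\qquad\eta=1-e^{-\kappa\ep},\qquad\ell=\big\lceil\eta^{-2(2K+1)^d}\log(3/\gamma)\big\rceil,$$
and
$$\delta(\ep)=\exp(-C_0\ep^{-2}),\qquad\lambda(\ep,K)=\ep^{C_0K^d}.$$
Since $\eta\ge\kappa\ep/2$ and $\ep\le1/2$, we can fix $C_0$ so large that for all $\ep$ and $K$,
\begin{equation}\label{constants}
\delta(\ep)^{\ep/(2b)}\le\frac\gamma3,\qquad\lambda(\ep,K)\le\frac{\kappa\ep}{2(4K+1)^d(\ell+1)}.
\end{equation}

\begin{proposition}\label{hit}
Let $s+3\ep\le b$, and let $H$ be a set of $(s,K,\delta(\ep),\CT)$-good columns. Let $S\subset G$ be finite and $t\ge0$. Let $\mathcal A$ be the event that $\CC_{s+3\ep}(S)$ meets at least $t$ columns of $H$ and contains no $\CT$-cluster of $\omega_s$ in $G\setminus S$. Then
$$P(\mathcal A)\le2e^{-\lambda(\ep,K)t}.$$
\end{proposition}

For the proof, write $\omega=\omega_s$ and $\delta=\delta(\ep)$. Let $\xi,\zeta,\chi$ be configurations with the law of $\omega_\ep$, independent of each other and of $\omega$. We may take $\omega_{s+3\ep}=\omega\cup\xi\cup\zeta\cup\chi$. Given $X\subset G$, call a vertex \emph{attached off $X$} if $\omega\cup\xi\cup\zeta$ joins it, within $G\setminus X$, to a $\CT$-cluster of $\omega$ in $G\setminus X$.

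\begin{lemma}\label{touch}
Let $H$ be as in Proposition \ref{hit}, and let $k\ge1$ be an integer. If $X\subset G$ is finite and $|\pi(X)\cap H|\ge(4K+1)^d(\ell+1)k$, then
$$P\big(\text{at least $k$ vertices of $\partial X$ are attached off }X\big)\ge(1-\gamma)^k.$$
\end{lemma}

\begin{proof}
Choose $(\ell+1)k$ columns $x_i\in\pi(X)\cap H$ such that the tubes $\Lambda_K(x_i)\times\Z$ are disjoint. Let $z_i$ be the greatest height at which $X$ meets tube $i$, and fix $v_i\in\partial X\cap D_K(x_i,z_i+1)$.

We run an exploration with $k$ steps, starting from $U=\emptyset$. After $j$ successful steps, the following will hold.
\begin{itemize}
\item $U$ is a finite union of $\omega$-clusters in $G\setminus X$, all its vertices are attached off $X$, and $|U\cap\partial X|\ge j$.
\item We have examined $\omega$ only on edges touching $U$, and $\xi$ only on edges with both endpoints in $U$.
\item We have examined $\zeta$ only inside at most $j\ell$ tubes, which we call used.
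\end{itemize}
It suffices to show that each step succeeds with conditional probability at least $1-\gamma$. If $|U\cap\partial X|\ge k$, the step does nothing and succeeds. Otherwise there are at least $\ell$ unused tubes with $v_i\notin U$, and we select $\ell$ of them.

\emph{Choice of a seed.} Regard $U$ as fixed, and let $\omega'$ be an independent copy of $\omega$. For a selected tube $i$ and $z>z_i$, the plate $D_z=D_K(x_i,z)$ is disjoint from $X$. Consider the increasing events
\begin{align*}
A_z&=\{\omega'\text{ joins $D_z$ to $\partial X\setminus U$ within }G\setminus(X\cup U)\},\\
B_z&=\{\omega'\text{ joins $D_z$ to $U$ within $G\setminus X$, or $D_z$ meets a $\CT$-cluster of $\omega'$ in }G\setminus X\}.
\end{align*}
Paths of length zero are allowed. Suppose that $D_z$ meets a $\CT$-cluster of $\omega'$ in $G$. If this cluster avoids $X$, then $B_z$ occurs. If not, it contains a path in $G\setminus X$ from $D_z$ to $\partial X$, which gives $B_z$ if the path meets $U$ and $A_z$ otherwise. Hence, by Harris' inequality,
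$$P(A_z^c)P(B_z^c)\le P(A_z^c\cap B_z^c)\le\delta.$$
We have $P(A_{z_i+1})=1$ because $v_i\notin U$, and $P(A_z)\to0$ as $z\to\infty$. Let $z$ be the largest height with $P(A_z^c)\le\sqrt\delta$. Then $P(B_{z+1}^c)\le\sqrt\delta$. Put $W_i=D_z\cup D_{z+1}$.

Examine $\zeta$ on a fixed spanning tree of each of the $\ell$ sets $W_i$. By the choice of $\ell$, one of these trees is entirely open with probability at least $1-\gamma/3$. If none is, the step fails. Otherwise let $W=D_z\cup D_{z+1}$ be the first set whose tree is open.

\emph{Exploration of the seed.} Let $F$ be the union of the $\omega$-clusters in $G\setminus(X\cup U)$ that meet $W$. These are also $\omega$-clusters in $G\setminus X$. No edge of $G\setminus(X\cup U)$ has been examined in $\omega$, so $F$ meets $\partial X\setminus U$ with probability at least $P(A_z)\ge1-\sqrt\delta$.

If $W$ meets $U$, then all of $F$ is attached off $X$. Suppose that $W\cap U=\emptyset$. Let $\mathcal N$ be the event that none of the clusters forming $F$ belongs to $\CT$, and let $\Sigma$ be the total weight of the edges between $F$ and $U$. If $\mathcal N$ occurs for $\omega'$ and these edges are closed in $\omega'$, then $B_{z+1}$ fails. Thus $E[\ind_{\mathcal N}e^{-s\Sigma}]\le\sqrt\delta$. Now examine $\xi$ on the edges between $F$ and $U$. All of $F$ is attached unless $\mathcal N$ occurs and these edges are closed in $\xi$. Since $\ep\le s$, Jensen's inequality bounds the probability of this exception by
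$$E[\ind_{\mathcal N}e^{-\ep\Sigma}]\le\big(E[\ind_{\mathcal N}e^{-s\Sigma}]\big)^{\ep/s}\le\delta^{\ep/(2b)}.$$

The step succeeds if $F$ is attached and meets $\partial X\setminus U$, and then we replace $U$ by $U\cup F$. By \eqref{constants}, it fails with probability at most $\gamma/3+\sqrt\delta+\delta^{\ep/(2b)}\le\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hit}]
Let $k=\lfloor t/((4K+1)^d(\ell+1))\rfloor$ and $X=\CC_{s+3\ep}(S)$. Let $\mathcal A'$ be the event that $\mathcal A$ occurs and at least $k$ vertices of $\partial X$ are attached off $X$. Condition on $X$ and on all four configurations on the edges touching $X$. This determines $\mathcal A$, and leaves the edges of $G\setminus X$ with their original law. Lemma \ref{touch} gives
$$P(\mathcal A')\ge(1-\gamma)^kP(\mathcal A).$$

For an upper bound, let $Y$ be the set of vertices attached off $S$, and let $X'$ be the union of the $\omega_{s+3\ep}$-clusters in $G\setminus Y$ that meet $S$. On $\mathcal A$ we have $X\cap Y=\emptyset$, and so $X'=X$. The edges leaving $X$ are closed, so every vertex attached off $X$ belongs to $Y$. Thus on $\mathcal A'$ there are at least $k$ edges between $X'$ and $Y$, and all of them are closed in $\chi$. The set $Y$ is a function of $(\omega,\xi,\zeta)$, and $X'$ does not depend on the values of $\chi$ on edges touching $Y$. Therefore $P(\mathcal A')\le e^{-\kappa\ep k}$.

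Since $1-\gamma\ge e^{-\kappa\ep/2}$, we obtain $P(\mathcal A)\le e^{-\kappa\ep k/2}$. By \eqref{constants} this is at most $2e^{-\lambda(\ep,K)t}$.
\end{proof}

\begin{corollary}\label{hitinf}
Let $s+3\ep\le b$, and define
$$\CG(s,K,\ep)=\big\{x\in\Z^d:\ P\big(|\CC^\BL_s(D_K(x))|=\infty\big)\ge1-\delta(\ep)\big\}.$$
For every finite $S\subset\BL$ and $t\ge0$,
$$P\big(\CC^\BL_{s+3\ep}(S)\text{ is finite and meets at least $t$ columns of }\CG(s,K,\ep)\big)\le2e^{-\lambda(\ep,K)t}.$$
\end{corollary}

\begin{proof}
Take $\Lambda=\Lambda_{2N+K}$, $\CT=\{X:|X|\ge N\}$ and $H=\CG(s,K,\ep)\cap\Lambda_N$. The columns of $H$ are $(s,K,\delta(\ep),\CT)$-good. If the event in the statement occurs, and $\CC^\BL_{s+3\ep}(S)$ lies in $\Lambda_N\times\Z$ and has fewer than $N$ vertices, then $\mathcal A$ occurs. Apply Proposition \ref{hit} and let $N\to\infty$.
\end{proof}

The next lemma turns a large number of good columns into an exponentially large volume.

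\begin{lemma}\label{grow}
Let $H\subset\Lambda$, $t>0$ and $\CT=\{X:|\pi(X)\cap H|\ge t\}$. Suppose that $s+4\ep\le b$, that all columns of $H$ are $(s,K,\delta(\ep),\CT)$-good, and that $\lambda t\ge2$, where $\lambda=\lambda(\ep,K)$. Then for every $M\ge1$,
$$\sum_{x\in\Lambda}P\big(\CC_s(x,0)\in\CT,\ |\CC_{s+4\ep}(x,0)|<M\big)\le M|\Lambda|\exp\Big(-\frac{\kappa\ep\lambda t}{4b}\Big).$$
\end{lemma}

\begin{proof}
For a fixed $X\in\CT$ and $r\ge s$, let $\Psi_r(X)$ be the number of edges from $X$ to vertices that $\omega_r$ joins, within $G\setminus X$, to a $\CT$-cluster of $\omega_s$ in $G\setminus X$. This set of edges is determined by the configurations in $G\setminus X$. If for $r=s+3\ep$ all of these edges are closed in $\omega_r$, then the event $\mathcal A$ of Proposition \ref{hit} occurs with $S=X$. Hence
$$E\big[e^{-b\Psi_{s+3\ep}(X)}\big]\le2e^{-\lambda t}.$$
Jensen's inequality and monotonicity in $r$ give
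\begin{equation}\label{contacts}
E[\Psi_r(X)]\ge\frac{\lambda t}{2b}\qquad\text{for all }r\ge s+3\ep.
\end{equation}

Call an $\omega_r$-cluster \emph{marked} if it contains a $\CT$-cluster of $\omega_s$. Apply Lemma \ref{russo} with $f$ the indicator of being marked. Then $\Delta_e=-1$ if $e$ joins two different marked clusters, and $\Delta_e=0$ otherwise. A marked cluster $X$ is joined to other marked clusters by exactly $\Psi_r(X)$ edges. Spread this number evenly over the vertices of $X$. By vertical invariance,
$$\sum_{e\in\mathcal E}P(\Delta_e(r)=-1)=\frac12\sum_{x\in\Lambda}E\bigg[\frac{f(\CC_r(x,0))\,\Psi_r(\CC_r(x,0))}{|\CC_r(x,0)|}\bigg].$$
The event that $\CC_r(x,0)$ equals $X$ and is marked depends only on the edges touching $X$, so it is independent of $\Psi_r(X)$. It also forces $X\in\CT$. By \eqref{contacts},
$$N_f'(r)\le-\frac{\kappa\lambda t}{4b}N_f(r)\qquad\text{for almost every }r\in[s+3\ep,s+4\ep].$$
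Since $N_f\le|\Lambda|$, we get $N_f(s+4\ep)\le|\Lambda|e^{-\kappa\ep\lambda t/(4b)}$. The sum in the statement is at most $MN_f(s+4\ep)$.
\end{proof}

\section{Long Cylinders are Crossed with High Probability}\label{sec cross}

In this section we prove Theorem \ref{cyl}(1). Fix $\beta>\beta_c$ and take $b=\beta$. Choose $\beta_0>\beta_c$ and $\bar\ep\le\ep_*$ such that $\beta_1:=\beta_0+3\bar\ep<\beta$. A vertex is \emph{anchored} if it belongs to an infinite cluster of $\omega_{\beta_1}$ in $\BL$.

\subsection{The initial set of columns}
The next lemma is the only place in this section where the law of the environment is used.

\begin{lemma}\label{start}
There are constants $\lambda_0,\theta,K_1>0$ such that for $Q$-almost every $J$ there is a set $\CG^*\subset\Z^d$ with the following properties.
\begin{enumerate}
\item For every finite $S\subset\CG^*$, the probability that fewer than $\theta|S|$ vertices of $S\times\{0\}$ are anchored is at most $2e^{-\lambda_0|S|/2}$.
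\item For $x\in\CG^*$ and $K\ge K_1$, the probability that $D_K(x)$ has no anchored vertex is at most $2e^{-\lambda_0K}$.
\item $|\CG^*\cap\Lambda_n|\ge|\Lambda_n|/2$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The annealed model is a factor of the product of $Q$ with an i.i.d.\ field, so it is ergodic under horizontal shifts. As $\beta_0>\beta_c$, almost surely some vertex of height $0$ lies in an infinite $\omega_{\beta_0}$-cluster. We can therefore choose $K_0$ such that $\CG=\CG(\beta_0,K_0,\bar\ep)$ satisfies $Q(0\in\CG)>3/4$. Put $\lambda_0=\lambda(\bar\ep,K_0)$. By Corollary \ref{hitinf},
\begin{equation}\label{noanchor}
P\big(S\times\{0\}\text{ has no anchored vertex}\big)\le2e^{-\lambda_0|S|}\qquad\text{for all finite }S\subset\CG.
\end{equation}
Let
$$\CG^*=\{x\in\CG:\ |\CG\cap\Lambda_K(x)|\ge K\text{ for all }K\ge K_1\}.$$
The pointwise ergodic theorem gives $Q(0\in\CG^*)>1/2$ for $K_1$ large, and then gives (3). Property (2) follows from \eqref{noanchor}.

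For (1), sum \eqref{noanchor} over the possible sets of vertices that are not anchored. If $\theta\le1/2$, the result is at most $2\exp\{(h(\theta)-\lambda_0(1-\theta))|S|\}$, where $h$ is the binary entropy function. Take $\theta$ small.
\end{proof}

\subsection{One step of the iteration}
Fix an environment as in Lemma \ref{start}. Let $G=\Lambda_n\times\Z$ and $K^*=\lceil\sqrt{\log n}\,\rceil$.

\begin{definition}
A set $H\subset\CG^*\cap\Lambda_{n/2}$ is \emph{$(s,L,a)$-strong} if for every $x\in H$,
$$P\big(\text{some anchored }v\in D_{K^*}(x)\text{ has }|\CC_s(v)|<e^L\big)\le a.$$
\end{definition}

\begin{lemma}\label{step}
There are $c_1\in(0,1)$ and $n_0$ such that the following holds for $n\ge n_0$. Let $H$ be $(s,L,a)$-strong, where $\beta_1\le s\le\beta-5\ep$ and $(\log n)^{3/5}\le L\le n$. Put
$$a'=(1+2/\theta)a+4e^{-L/4}.$$
Let $\rho\in(0,1]$, $K_1\le K\le K^*$ and $L'$ satisfy
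\begin{align}
2e^{-\lambda_0K}+a'&\le\delta(\ep),\label{hypA}\\
L\le L'&\le c_1\,\rho\,\ep\,\lambda(\ep,K)L^d.\label{hypB}
\end{align}
Then $H$ has an $(s+5\ep,L',a')$-strong subset $H''$ with $|H\setminus H''|\le(\rho+2e^{-L/4})|\Lambda_n|$.
\end{lemma}

\begin{proof}
Let $R=\lfloor L/(4C_1)\rfloor$ and $t=\theta\rho R^d/2$. For $n_0$ large we have $K^*\le R\le n/4$ and $R\ge L/(8C_1)$. For $c_1$ small, \eqref{hypB} implies
\begin{equation}\label{conseq}
\frac{\lambda_0\rho R^d}2\ge\frac L4,\qquad\lambda(\ep,K)t\ge2,\qquad\frac{\kappa\ep\lambda(\ep,K)t}{4b}\ge3L',\qquad\frac1\ep\le L^d.
\end{equation}

\emph{Merging.} Apply Lemma \ref{merge} with $M=e^L$ to obtain $s'\in[s,s+\ep]$. Call an $\omega_{s'}$-cluster large if it has at least $e^L$ vertices. Remove from $H$ every $x$ such that $D_R(x)$ meets two large clusters with probability greater than $e^{-L/4}$. The number of removed columns is at most
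$$\ep^{-1}e^{-L/2}|\Lambda_n|\le e^{-L/4}|\Lambda_n|.$$
Next, partition $\Z^d$ into cubes with $R^d$ sites each. In every cube that contains fewer than $\rho R^d$ remaining columns, remove all of them. The cubes meeting $\Lambda_{n/2}$ lie in $\Lambda_n$, so this removes at most $\rho|\Lambda_n|$ columns. Let $H'$ be what is left, and let $\CT=\{X:|\pi(X)\cap H'|\ge t\}$.

Fix $x\in H'$, and let $S$ be the part of $H'$ in the cube of $x$. Then $|S|\ge\rho R^d$ and $S\subset\Lambda_R(x)$. Consider four exceptional events.
\begin{itemize}
\item Fewer than $\theta|S|$ vertices of $S\times\{0\}$ are anchored. By Lemma \ref{start}(1) and \eqref{conseq}, this has probability at most $2e^{-L/4}$.
\item At least $\theta|S|/2$ anchored vertices of $S\times\{0\}$ lie outside large clusters. Since $H$ is strong, Markov's inequality bounds the probability by $2a/\theta$.
\item Some anchored vertex of $D_{K^*}(x)$ lies outside large clusters. This has probability at most $a$.
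\item $D_R(x)$ meets two large clusters. This has probability at most $e^{-L/4}$.
\end{itemize}
If none of them occurs, a single cluster contains at least $t$ vertices of $S\times\{0\}$ and all anchored vertices of $D_{K^*}(x)$. Therefore
\begin{equation}\label{wide}
P\big(\text{some anchored }v\in D_{K^*}(x)\text{ has }\CC_{s'}(v)\notin\CT\big)\le a'-e^{-L/4}.
\end{equation}
By Lemma \ref{start}(2) and \eqref{hypA}, every column of $H'$ is $(s',K,\delta(\ep),\CT)$-good.

\emph{Growth.} For $x\in H'$, let $q(x)$ be the probability that some $v\in D_{K^*}(x)$ has $\CC_{s'}(v)\in\CT$ and $|\CC_{s'+4\ep}(v)|<e^{L'}$. Lemma \ref{grow} and \eqref{conseq} give
$$\sum_{x\in H'}q(x)\le(2K^*+1)^de^{-2L'}|\Lambda_n|.$$
Let $H''=\{x\in H':q(x)\le e^{-L'}\}$. For $n_0$ large,
$$|H'\setminus H''|\le(2K^*+1)^de^{-L'}|\Lambda_n|\le e^{-L/4}|\Lambda_n|.$$
Since $s'+4\ep\le s+5\ep$, the bound \eqref{wide} shows that $H''$ is $(s+5\ep,L',a')$-strong.
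\end{proof}

\subsection{Proof of Theorem \ref{cyl}(1)}
Let $n$ be large. Constants in this subsection do not depend on $n$ or on the step $j$. Let $m$ be the least integer with $n^{(2/3)^m}\le\log(n/4)$, and put
$$L_j=n^{(2/3)^{m-j}},\qquad0\le j\le m.$$
Then $m\le C\log\log n$, $L_0\ge(\log n)^{3/5}$, $L_j=L_{j-1}^{3/2}$ and $L_m=n$.

An anchored vertex of $\Lambda_{3n/4}\times\{0\}$ has at least $n/4$ vertices in its $\omega_{\beta_1}$-cluster in $G$. So $H_0=\CG^*\cap\Lambda_{n/2}$ is $(\beta_1,L_0,0)$-strong. By Lemma \ref{start}(3), $|H_0|\ge\frac12\,3^{-d}|\Lambda_n|$.

For $j\ge1$ let
$$\ep_j=j^{-2}\min\Big\{\ep_*,\frac{\beta-\beta_1}{15}\Big\},\qquad\rho_j=\frac{3^{-d}}{12j^2},\qquad k_j=K_2j^4.$$
Here the integer $K_2\ge K_1$ is chosen so that $2e^{-\lambda_0k_j}\le\delta(\ep_j)/2$ for all $j$. For $j=1,\dots,m$, we apply Lemma \ref{step} with
$$(\ep,\rho,K,L,L')=(\ep_j,\rho_j,k_j,L_{j-1},L_j).$$
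Then we apply it once more, with
$$(\ep,\rho,K,L,L')=(\ep_1,\rho_1,k_1,n,c_2n^d),\qquad c_2=c_1\rho_1\ep_1\lambda(\ep_1,k_1).$$

We check the hypotheses. The total increase of the parameter is at most $5(\ep_1+\sum_j\ep_j)\le\beta-\beta_1$, and $k_m\le K^*$. At every step the error satisfies
$$a'\le4(m+1)(1+2/\theta)^{m}\exp\big(-\tfrac14(\log n)^{3/5}\big)\le e^{-\sqrt{\log n}},$$
while $\delta(\ep_j)\ge\exp(-C(\log\log n)^4)$ for $j\le m$. This gives \eqref{hypA}.

Since $d\ge2$, condition \eqref{hypB} holds at step $j\le m$ as soon as
$$\tfrac12\log L_{j-1}\ge-\log\big(c_1\rho_j\ep_j\lambda(\ep_j,k_j)\big).$$
The left side equals $\frac12(3/2)^{j-1}\log L_0$, and the right side is at most $Cj^{4d+1}$. As $L_0\to\infty$ with $n$, the inequality holds for all $j$ when $n$ is large. In the last step, \eqref{hypB} holds by the choice of $c_2$.

In total we remove at most $(\frac14\,3^{-d}+2(m+1)e^{-L_0/4})|\Lambda_n|$ columns, which is less than $|H_0|$. So some column $x$ remains. By Lemma \ref{start}(2),
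$$P\big(D_{K^*}(x)\text{ meets an $\omega_\beta$-cluster in $G$ of size}\ge e^{c_2n^d}\big)\ge1-2e^{-\lambda_0K^*}-e^{-\sqrt{\log n}},$$
and the right side tends to $1$. Such a cluster joins height $0$ to height $h$ or $-h$, where $h=\lfloor e^{c_2n^d}/(3|\Lambda_n|)\rfloor$. These two increasing events have the same probability. By Harris' inequality, each has probability tending to $1$. A path in $G$ from height $0$ to height $h$ contains a crossing of $\Lambda_n\times[0,h]$. This proves Theorem \ref{cyl}(1) with $c=c_2/2$.\qed

\section{Renormalization and Proofs of Theorems \ref{slab} and \ref{cyl}(2)}\label{sec renorm}

From now on the environment is i.i.d. Let $A_0=7d\log(1/p)+1$ and $T=\lceil e^{A_0n}\rceil$.

\begin{definition}\label{block}
For $(y,k)\in\Z^d\times\Z$, the block $(y,k)$ of scale $n$ is \emph{open} if
\begin{enumerate}
\item $\Lambda_n(2ny)\times[kT,(k+2)T]$ is crossed, and
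\item at most one cluster in $\Lambda_{3n}(2ny)\times[kT,(k+1)T]$ meets both its bottom and its top.
\end{enumerate}
\end{definition}

Suppose that two nearest-neighbor blocks are open. The crossings given by (1) both contain a crossing of the box in (2) for one of the two blocks, namely the upper one if they are vertical neighbors. Hence these crossings are connected. An infinite path of open blocks therefore yields an infinite cluster.

\begin{lemma}\label{unique}
The $P^J$-probability that condition (2) fails tends to $0$ as $n\to\infty$, uniformly in $J$ and in $\beta\ge\beta_c/2$.
\end{lemma}

\begin{proof}
Fix $u,v\in\Lambda_{3n}\times\{0\}$. Let $U_z$ be the event that $u$ and $v$ lie in different clusters in $\Lambda_{3n}\times[0,z]$, both of which reach height $z$. Then $U_{z+1}\subset U_z$. Given the configuration up to height $z$, on $U_z$ the two clusters can be joined by two vertical edges and a path of at most $6dn$ edges at height $z+1$. Thus $P^J(U_{z+1})\le(1-p^{6dn+2})P^J(U_z)$. So condition (2) fails with probability at most
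$$|\Lambda_{3n}|^2\exp\big(-Tp^{6dn+2}\big)\le|\Lambda_{3n}|^2\exp(-e^n).\qedhere$$
\end{proof}

Under $\BP$, two families of blocks are independent if their horizontal indices are at $\ell^\infty$-distance at least $4$. By \cite{LSS}, a site percolation on $\Z^2$ with this range of dependence dominates a supercritical i.i.d.\ one once its marginals are close enough to $1$. We apply this to the blocks $(y,0)$ with $y\in\Z^2\times\{0\}^{d-2}$. It gives $\delta_1>0$, independent of $n$ and $\beta$, such that
\begin{equation}\label{criterion}
\BP\big((0,0)\text{ is open in }\omega_\beta\big)>1-\delta_1\quad\Longrightarrow\quad\beta\ge\beta_c\big(\Z^2\times[-3n,3n]^{d-2}\times[0,2T]\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{slab}]
The critical points of the slabs are nonincreasing in $L$ and at least $\beta_c$. Let $\beta>\beta_c$. Since $d\ge2$, we have $2T\le e^{cn^d}$ for large $n$. By Theorem \ref{cyl}(1), dominated convergence and Lemma \ref{unique},
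\begin{equation}\label{blocklikely}
\lim_{n\to\infty}\BP\big((0,0)\text{ is open in }\omega_\beta\big)=1.
\end{equation}
Now \eqref{criterion} and stationarity give $\beta_c(\Z^2\times[0,L]^{d-1})\le\beta$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyl}(2)]
By monotonicity we may take $\beta=\beta_c$. Let $A=A_0+1$ and $c=\delta_1/2$. Let $n$ be so large that $e^{An}\ge2T$ and that condition (2) of Definition \ref{block} fails with probability less than $\delta_1/2$. If the claimed bound is false for this $n$, then the hypothesis of \eqref{criterion} holds at $\beta_c$. The block event involves finitely many edges, so its probability is continuous in $\beta$. The hypothesis then holds at some $\beta<\beta_c$, which contradicts the definition of $\beta_c$.
\end{proof}

\section{Radius of Finite Clusters}\label{sec finite}

We deduce Theorem \ref{rad} from Corollary \ref{hitinf}, by showing that every long horizontal path meets many good columns.

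\begin{proof}[Proof of Theorem \ref{rad}]
Take $b=\beta$, and choose $\ep\le\ep_*$ with $s:=\beta-3\ep>\beta_c$. Consider blocks of scale $N$ in $\omega_s$. For $\delta'>0$, call $y\in\Z^d$ \emph{sound} if $P^J((y,0)\text{ is open})\ge1-\delta'$. This depends only on the environment in $\Lambda_{3N}(2Ny)$.

Let $y_0,y_1,\dots$ be an infinite self-avoiding path of sound sites. Under $P^J$, the blocks $(y_i,k)$ with $i,k\ge0$ form a site percolation on a quadrant. Its marginals are at least $1-\delta'$, and each block shares edges with at most $5\cdot7^d$ blocks. By the Peierls argument we can fix $\delta'$, independently of $N$, so that $(y_0,0)$ starts an infinite path of open blocks with probability at least $1-\delta(\ep)$. Consequently,
\begin{equation}\label{soundgood}
\Lambda_N(2Ny)\subset\CG:=\CG(s,2N,\ep)\quad\text{whenever $y$ lies in an infinite cluster of sound sites.}
\end{equation}

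By \eqref{blocklikely} and Markov's inequality, $q:=Q(0\text{ is not sound})$ tends to $0$ as $N\to\infty$. Any $j$ sites are all unsound with probability at most $q^{j/7^d}$. We fix $N$ so large that $q$ is small enough for the estimates below. In particular, almost surely there is an infinite cluster $\mathcal S$ of sound sites and no infinite $*$-connected set of unsound sites. Here $*$-connectivity refers to $\ell^\infty$-adjacency.

For a component $F$ of $\Z^d\setminus\mathcal S$, let $F^\partial$ be the set of sites of $F$ adjacent to $\mathcal S$. These sites are unsound. The boundary of a connected subset of $\Z^d$, as seen from one component of its complement, is $*$-connected \cite{Timar}. So $F^\partial$ is $*$-connected, and hence finite. Since $\mathcal S$ is infinite and $d\ge2$, the component $F$ is finite too.

Let $\sigma$ be a nearest-neighbor path from $0$ to $\ell^\infty$-distance $r$ that visits at most $r/2$ sites of $\mathcal S$. Let $\Gamma$ be the union of $\sigma\cap\mathcal S$ and of the sets $F^\partial$ for all $F$ met by $\sigma$. Then $\Gamma$ is $*$-connected, and its bounding box contains $\sigma$. Thus $j:=|\Gamma|\ge r$ and $\Gamma\subset\Lambda_j$, and at least $j/2$ sites of $\Gamma$ are unsound. There are at most $C^j$ $*$-connected subsets of $\Lambda_j$ of size $j$, with $C=C(d)$. So the $Q$-probability that such a path $\sigma$ exists is at most
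\begin{equation}\label{peierls}
\sum_{j\ge r}(2C)^jq^{j/(2\cdot7^d)}\le e^{-r}.
\end{equation}

Finally, let $n\ge4N$ and $r=\lfloor n/(4N)\rfloor$. Assign to each $x\in\Z^d$ the index $y$ with $x\in2Ny+[-N,N)^d$. If the cluster of the origin leaves $\Lambda_n\times\Z$, then the indices of its columns contain a path from $0$ to distance $r$. Outside the set of environments estimated in \eqref{peierls}, the cluster then meets at least $r/2$ columns of $\CG$, by \eqref{soundgood}. Corollary \ref{hitinf}, with $S$ the origin, bounds the probability in the theorem by
$$e^{-r}+2e^{-\lambda(\ep,2N)r/2}.$$
This is at most $Ce^{-cn}$.
\end{proof}

\end{document}
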